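\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{Integer volume growth under $CD(0,n)$ on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constants, the volume growth of bounded degree graphs with non-negative Bakry-\'Emery curvature. Suppose all degrees are at most $D$ and $CD(0,n)$ holds, where $n=\infty$ is allowed. Let $k=\lfloor\min(n,D/2)\rfloor$. Then for every vertex $x$ there are $r_1,\dots,r_k\in[1,\infty]$ such that the ball of radius $r$ around $x$ has volume comparable to $\prod_i\min(r,r_i)$, with constants depending only on $D$. This upgrades volume doubling to a Bishop-Gromov inequality with exponent $k$. It also shows that every infinite such graph is Ahlfors regular of integer dimension.
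\end{abstract}

\tableofcontents

\section{Introduction}

On an $n$-dimensional Riemannian manifold with non-negative Ricci curvature, the Bishop-Gromov theorem gives
\[
\frac{\vol B_R(x)}{\vol B_r(x)}\le\Big(\frac Rr\Big)^n\qquad\text{for }r\le R.
\]
Below this bound there is much freedom. A paraboloid, for instance, has volume growth $r^{3/2}$.

On graphs, volume bounds were first obtained under non-linear variants of the Bakry-\'Emery condition \cite{BHLLMY,HLLY}. M\"unch \cite{M} proved volume doubling for finite graphs under the classical condition $CD(0,n)$, by means of a Li-Yau inequality for a modified heat equation. The growth exponent coming from his estimate is at least of order $n\log n$ and depends on the weights. Pajot and Russ \cite{PR} treated infinite graphs. Polynomial growth under $CD(0,\infty)$ was conjectured in \cite{CLP}. It was proved for edge-regular graphs by Blachar, Pajot and Salez \cite{BPS}, and for all bounded degree graphs by Guo, Huang and Huang \cite{GHH}, who also obtained doubling and the Poincar\'e inequality.

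The strongest result known to us is due to Ding, Liu and Zhou \cite{DLZ}. They extend \cite{GHH} to weighted graphs, prove a Li-Yau inequality for the linear heat equation, and show that $m(B_r(x))\le Cr^{\lfloor D/2\rfloor}$ if all vertices have at most $D$ neighbors. This bound does not compare two large balls with each other, and it leaves open which growth rates occur.

We answer both questions. Under $CD(0,n)$ with $n\in(0,\infty]$, we show that for every vertex $x$ there are $r_1,\dots,r_k\in[1,\infty]$ such that
\begin{equation}\label{eq:main}
m(B_r(x))\asymp\prod_{i=1}^k\min(r,r_i)\quad\text{for all }r\ge1,\qquad\text{where }k=\big\lfloor\min(n,D/2)\big\rfloor
\end{equation}
(see Theorem~\ref{thm:main}). So balls grow as they do in a product of $k$ cycles and lines. For $n=\infty$, these products show that \eqref{eq:main} describes exactly the growth functions which occur. We deduce a Bishop-Gromov inequality with exponent $k$ (see Corollary~\ref{cor:BG}), and we show that the growth degree is an integer (see Corollary~\ref{cor:integer}). Integer growth is classical for transitive graphs of polynomial growth \cite{T}, but we assume no symmetry.

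The results hold for the normalized and the non-normalized Laplacian. More generally, they hold if the jump rates come from a finite set and the reversible measure is bounded above and below. This class of weights is smaller than those in \cite{M,DLZ}, and \eqref{eq:main} is false for general weights (see Example~\ref{ex}). Our constants come from a compactness argument and are not explicit.

The main idea is that a gradient on a graph can be rounded. If $\Gamma_2g=\Delta g=0$, then $\nabla g$ commutes with the Laplacian, and so does every odd function of $\nabla g$ (see Theorem~\ref{thm:flat}). Hence rounding an almost parallel gradient makes it much more parallel (see Theorem~\ref{thm:round}). Such a step is not available on a paraboloid. We use it to show that the diagonal of the heat kernel is essentially constant over long distances (see Theorem~\ref{thm:hom}). We may then compute its decay rate at a well chosen vertex, where the rate is half the number of almost linear functions (see Theorem~\ref{thm:slope}).

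\subsection{Setup and Notation}

A graph $G=(V,q)$ is a countable set $V$ with jump rates $q:V^2\to[0,\infty)$ vanishing on the diagonal. We write $x\sim y$ if $q(x,y)>0$. Our graphs are connected, have at least two vertices, and are reversible, i.e., $m(x)q(x,y)=m(y)q(y,x)$ for a measure $m$. The combinatorial distance is $d$, and $B_r(x)=\{y:d(x,y)\le r\}$. We put
\begin{gather*}
\Delta f(x)=\sum_yq(x,y)(f(y)-f(x)),\qquad 2\Gamma(f,g)=\Delta(fg)-f\Delta g-g\Delta f,\\
2\Gamma_2(f,g)=\Delta\Gamma(f,g)-\Gamma(f,\Delta g)-\Gamma(\Delta f,g),
\end{gather*}
and $\Gamma f=\Gamma(f,f)$, $\Gamma_2f=\Gamma_2(f,f)$, $|\nabla f|=\sqrt{\Gamma f}$. The condition $CD(0,n)$ means $\Gamma_2f\ge\frac1n(\Delta f)^2$ for all $f$.

\medskip\noindent\textbf{Standing assumptions.} We fix $D\in\mathbb N$, $\kappa\ge1$ and a finite set $Q\subset(0,\infty)$. We assume that
\begin{enumerate}[(i)]
\item every vertex has at most $D$ neighbors,
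\item $q(x,y)\in Q$ for all $x\sim y$, and $1\le m\le\kappa$,
\item $G$ satisfies $CD(0,n)$ for some $n\in(0,\infty]$.
\end{enumerate}
We write $k=\lfloor\min(n,D/2)\rfloor$. The constants $c,C$ and those hidden in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $D,Q,\kappa$. For the non-normalized Laplacian ($q=1$ on edges, $m=1$) and the normalized Laplacian ($q(x,y)=1/\deg x$, $m=\deg$), they depend only on $D$.

\medskip
We write $\int u=\sum_xu(x)m(x)$, $\ip uv=\int uv$ and $\avg_Bu=m(B)^{-1}\int_Bu$. The density of a set $Z$ in $B$ is $\avg_B1_Z$. Norms and adjoints are taken with respect to $m$, and $\|\nabla u\|_\infty=\sup|\nabla u|$. The heat semigroup $P_t=e^{t\Delta}$ has a symmetric kernel $p_t(x,y)$ with respect to $m$, and we write $p_t^x=p_t(x,\cdot)$.

\subsection{Basics on heat kernels}

We use the following results of \cite{GHH} (non-normalized Laplacian) and \cite{DLZ} (our setting, after rescaling time). There is a constant $\beta\ge1$ such that for $1\le r\le R$,
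\[
m(B_R(x))\lesssim(R/r)^\beta m(B_r(x)),\qquad \avg_{B_r(x)}|u-\avg_{B_r(x)}u|^2\lesssim r^2\avg_{B_{Cr}(x)}\Gamma u.
\]
By doubling, the Hardy-Littlewood maximal operator is of weak type $(1,1)$. Summing the Poincar\'e inequality over dyadic balls gives
\begin{equation}\label{eq:tele}
\avg_{B_r(x)}|u-u(x)|^2\lesssim r^2\sup_{1\le r'\le Cr}\avg_{B_{r'}(x)}\Gamma u.
\end{equation}
For $t>0$ and $\rho=\max(1,\sqrt t)$, let
\[
h_t(x,y)=\frac{e^{-c\,d(x,y)/\rho}}{m(B_\rho(x))},\qquad A_tu(x)=\int h_t(x,\cdot)\,u.
\]
The constant $c>0$ may decrease from line to line. With this convention, doubling gives $h_t(x,y)\lesssim h_t(y,x)$. For $u\ge0$, it also gives $A_sA_tu\lesssim A_su$ if $t\le s$, and
\[
A_tu(x)\lesssim\sum_{i\ge0}e^{-c2^i}\avg_{B_{2^i\rho}(x)}u.
\]
We use this last bound without comment to pass from ball averages to $A_t$.

By Delmotte's theorem \cite{De}, doubling and the Poincar\'e inequality imply a parabolic Harnack inequality and Gaussian bounds. (For finite $G$, one may apply it to $G\times\Z$.) In particular, non-negative harmonic functions are constant, $p_t\lesssim h_t$, and
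\begin{equation}\label{eq:lower}
p_t(x,y)\asymp m(B_{\sqrt t}(x))^{-1}\qquad\text{for }t\ge1\text{ and }d(x,y)\lesssim\sqrt t.
\end{equation}
By \cite{LL}, $CD(0,\infty)$ implies
\begin{equation}\label{eq:reverse}
2t\,\Gamma P_tu\le P_t(u^2)\qquad\text{for bounded }u.
\end{equation}
It follows that for $j=0,1,2$ and $t>0$,
\begin{equation}\label{eq:kernel}
|\Delta^jp_t^x|\lesssim t^{-j}h_t(x,\cdot),\qquad|\nabla\Delta^jp_t^x|\lesssim t^{-j-1/2}h_t(x,\cdot).
\end{equation}
Indeed, the spectral theorem gives $|\partial_t^3p_t(x,y)|\lesssim t^{-3}(p_{t/2}(x,x)p_{t/2}(y,y))^{1/2}$. Interpolating between this and $p_t\lesssim h_t$ by Landau's inequality on $[t,2t]$ gives the first bound. The second follows from \eqref{eq:reverse} with $u=\Delta^jp^x_t$.

All functions below grow at most polynomially, except in the purely local statements of Section~\ref{sec:round}. All pairings contain a heat kernel. This justifies the summations by parts.

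\section{A rounded gradient}\label{sec:round}

An edge field is a function $\omega$ on pairs $x\sim y$ with $\omega(x,y)=-\omega(y,x)$. An example is $\nabla f(x,y)=f(y)-f(x)$. We put $|\omega|(x)=\max_{y\sim x}|\omega(x,y)|$ and
\[
X_\omega u(x)=\frac12\sum_yq(x,y)\omega(x,y)(u(y)-u(x)),\qquad\dv\omega(x)=\sum_yq(x,y)\omega(x,y).
\]
Then $X_{\nabla f}=\Gamma(f,\cdot)$, $\dv\nabla f=\Delta f$ and $X_\omega^*=-X_\omega-\dv\omega$. We measure how far $\omega$ is from being parallel by its defect
\[
b_\omega(x)=|\dv\omega(x)|+\sup_{\|u\|_\infty\le1}\big|[\Delta,X_\omega]u(x)\big|.
\]
This is a seminorm in $\omega$, and $b_\omega(x)\lesssim\max_{B_1(x)}|\omega|$.

\begin{lemma}[Commutator estimate]\label{lem:comm}
Let $\osc\varphi(x)=\max_{y\in B_2(x)}|\varphi(y)-\varphi(x)|$. Then
\[
|\ip\varphi{[\Delta,X_\omega]\psi}|\lesssim\int b_\omega\big(\osc\varphi\cdot\osc\psi+|\varphi||\Delta\psi|\big).
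\]
\end{lemma}
\begin{proof}
The operator $Y=[\Delta,X_\omega]-(\dv\omega)\Delta=\Delta X_\omega+X_\omega^*\Delta$ is symmetric and satisfies $Y1=0$. Its matrix entries vanish for $d(x,y)>2$, and $|Y(x,y)|\lesssim b_\omega(x)$. The claim follows from
\[
\ip\varphi{Y\psi}=-\frac12\sum_{x,y}m(x)Y(x,y)(\varphi(y)-\varphi(x))(\psi(y)-\psi(x)).\qedhere
\]
\end{proof}

\subsection{Flat functions}

For a function $g$ and $a\neq0$, let $\mu_x(a)$ be the sum of $q(x,y)$ over all $y$ with $\nabla g(x,y)=a$. We call $g$ \emph{flat at $x$} if
\begin{itemize}
\item $\mu_y(a)=\mu_x(a)=\mu_x(-a)$ for all $y\sim x$ and all $a\ne0$, and
\item $b_{\Psi\circ\nabla g}(x)=0$ for every odd function $\Psi:\R\to\R$.
\end{itemize}
Flatness at $x$ depends only on the restriction to $B_2(x)$.

The bound $D/2$ in the next theorem is a local version of a result of \cite{DLZ} on harmonic functions with constant gradient norm. The double commutator argument in the proof is classical in operator theory.

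\begin{theorem}[Local rigidity]\label{thm:flat}
There is a constant $R_0$ such that every element of the vector space
\[
\mathcal N(x)=\{g:\Gamma_2g=\Delta g=0\text{ on }B_{R_0}(x)\}
\]
is flat at $x$. Moreover, the space $\{\nabla g(x,\cdot):g\in\mathcal N(x)\}$ has dimension at most $k$.
\end{theorem}
\begin{proof}
The set $\mathcal N(x)$ is a vector space since $\Gamma_2$ is positive semidefinite.

We first suppose that $\Gamma_2g=\Delta g=0$ on all of $V$. Then $\Gamma g$ is harmonic and non-negative, hence constant. So the operators
\[
S_0=\Delta,\qquad S_ju(x)=\sum_yq(x,y)(g(y)-g(x))^ju(y)\quad(j\ge1)
\]
are bounded on $\ell_2$. Their matrices satisfy $[S_j,g]=S_{j+1}$, where $g$ acts by multiplication. By Cauchy-Schwarz, $\Gamma_2(g,u)=0$ for all $u$. Since $S_1=2\Gamma(g,\cdot)$, this says $[\Delta,S_1]=0$.

Suppose $[\Delta,S_j]=0$. Taking the commutator with $g$ gives $[\Delta,S_{j+1}]=-[S_1,S_j]$, and the right side commutes with $\Delta$. Hence
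\[
e^{i\theta\Delta}S_{j+1}e^{-i\theta\Delta}=S_{j+1}+i\theta[\Delta,S_{j+1}]\qquad(\theta\in\R).
\]
The left side is bounded in $\theta$, so $[\Delta,S_{j+1}]=0$. By induction, all $S_j$ commute with $\Delta$.

Each entry of such a commutator involves only finitely many increments of $g$. By polynomial interpolation, the matrix $S_\Psi(x,y)=q(x,y)\Psi(\nabla g(x,y))$ therefore commutes with $\Delta$ whenever $\Psi(0)=0$. Taking $\Psi=1_{\{a\}}$ shows that $x\mapsto\mu_x(a)=S_\Psi1(x)$ is harmonic, hence equal to a constant $\mu(a)$. Reversibility gives $\mu(a)m(B_r(x))\le\mu(-a)m(B_{r+1}(x))$. As the growth is subexponential, $\mu(a)\le\mu(-a)$, and equality follows by symmetry. For odd $\Psi$, we conclude that $\dv(\Psi\circ\nabla g)=0$ and $X_{\Psi\circ\nabla g}=S_\Psi/2$. Thus $g$ is flat everywhere.

Now suppose that no $R_0$ works. Then there are rooted graphs $(G_i,x_i)$ satisfying the standing assumptions with $n=\infty$, and functions $g_i$ which satisfy $\Gamma_2g_i=\Delta g_i=0$ on $B_i(x_i)$ and are not flat at $x_i$. For each radius, there are only finitely many rooted balls with rates in $Q$. So along a subsequence, the balls of each radius eventually agree with those of a rooted graph $(G,x)$, which again satisfies the standing assumptions.

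Let $N_R$ be the space of functions on $B_{R+2}(x)$ with $\Gamma_2g=\Delta g=0$ on $B_R(x)$. As $R'\to\infty$, the restrictions of $N_{R'}$ to $B_{R+2}(x)$ decrease, so they stabilize at a space $N_R^\infty$. The restriction maps $N_{R+1}^\infty\to N_R^\infty$ are onto. Hence every element of $N_0^\infty$ extends to a solution on all of $G$, and is therefore flat at $x$. For large $i$, the restriction of $g_i$ to $B_2(x_i)$ lies in $N_0^\infty$. This is a contradiction.

Finally, let $g_1,\dots,g_j\in\mathcal N(x)$ satisfy $\Gamma(g_a,g_b)(x)=\delta_{ab}$, and put $\mathbf g=(g_1,\dots,g_j)$. We apply flatness to a generic linear combination of the $g_a$. It follows that the $q$-weighted distribution of the non-zero increments $e\in\R^j$ of $\mathbf g$ is the same at all $y\in B_1(x)$, and that it is invariant under $e\mapsto-e$. The increments span $\R^j$, so $2j\le D$. For $f=|\mathbf g|^2$, the same symmetry gives $\Delta f=2j$ and $\Gamma f=4f+\mathrm{const}$ on $B_1(x)$. Hence $\Gamma_2f(x)=4j$, and $CD(0,n)$ yields $j\le n$.
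\end{proof}

\subsection{A discrete Hessian}

We replace the norm of the Hessian by
\[
Hf(x)=\Big(\sum_{y\in B_{R_0}(x)}\big(\Gamma_2f(y)+(\Delta f(y))^2\big)\Big)^{1/2}.
\]
This is a seminorm in $f$ with kernel $\mathcal N(x)$. Only finitely many such seminorms occur up to isomorphism, since $Q$ is finite. Therefore,
\begin{equation}\label{eq:near}
\text{for all }f\text{ and }x\text{, there is }g\in\mathcal N(x)\text{ with }|f-g|\lesssim Hf(x)\text{ on }B_2(x).
\end{equation}
For $E\subset\R$ with $0\in E$, let $d_E(x)=\max_{y\sim x}\dist(\nabla f(x,y),E)$. Comparing $f$ with the flat function $g$ from \eqref{eq:near} gives
\begin{equation}\label{eq:hess}
b_{\nabla f}\lesssim Hf,\qquad\big|\nabla|\nabla f|\big|\lesssim Hf,\qquad|\nabla d_E|\lesssim Hf.
\end{equation}
For $R\in[1,\infty]$, we define the maximal seminorms
\[
[f]_{z,R}=\sup_{r\ge1}\,(1+r/R)^{-\beta-1}\big(\avg_{B_r(z)}(Hf)^2\big)^{1/2},\qquad[f]_z=[f]_{z,\infty}.
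\]

\begin{lemma}[Hessian bounds]\label{lem:hess}
\begin{enumerate}[(i)]
\item Let $1\le R\le R'\le\infty$ with $R<\infty$. Suppose $\avg_{B_r(y)}(Hf)^2\le K^2(1+r/R')^{2\beta+2}$ for all $r\ge R$. Then $\{z:[f]_{z,R'}>\lambda K\}$ has density $\lesssim\lambda^{-2}$ in $B_R(y)$.
\item For $s\ge1$ and $u$ with bounded gradient,
\[
\avg_{B_{\sqrt s}(y)}(Hu)^2\lesssim A_s\big(s^{-1}|\nabla u|^2+|\nabla u||\nabla\Delta u|+(\Delta u)^2\big)(y).
\]
\item Let $T\ge1$. If $Z\subset V$ has density at most $\delta$ in every ball of radius $\sqrt T$, then
\[
\int_Z[p_T^x]_{\cdot,\sqrt T}\lesssim\sqrt\delta/T.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $z\in B_R(y)$, the radii $r\ge R$ contribute $\lesssim K$ by doubling. For the radii $r\le R$, apply the weak type inequality to $(Hf)^21_{B_{2R}(y)}$.

(ii) We have $P_s\Gamma_2u=\frac12\Delta P_s\Gamma u-P_s\Gamma(u,\Delta u)$. Use $\Gamma_2\ge0$ and \eqref{eq:lower} on the left, and \eqref{eq:kernel} on the right.

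(iii) By (ii) and \eqref{eq:kernel}, we have $\avg_{B_{\sqrt T}(y)}(Hp^x_T)^2\lesssim T^{-2}h_T(x,y)^2$ for all $y$. Distinguishing $r\le d(x,y)/4$ and $r>d(x,y)/4$, we see that (i) applies with $R=R'=\sqrt T$ and
\[
K\asymp T^{-1}m(B_{\sqrt T}(x))^{-1}\big(1+d(x,y)/\sqrt T\big)^{-\beta-1}.
\]
So the integral over $Z\cap B_{\sqrt T}(y)$ is $\lesssim K\sqrt\delta\,m(B_{\sqrt T}(y))$. Now sum over a maximal $\sqrt T$-separated set of points $y$.
\end{proof}

\subsection{Rounding}

The defect of $\nabla f$ is linear in the Hessian. After rounding, it becomes quadratic.

\begin{theorem}[Rounding]\label{thm:round}
Let $z\in V$, $s\ge1$ and $\sigma>0$. For every $f$, there is an edge field $\omega$ with $|\omega|\lesssim|\nabla f|$, $|\omega-\nabla f|\lesssim\sigma$ and
\[
\sup_{0<\tau\le s}A_\tau b_\omega(z)\lesssim\frac{\sqrt s}{\sigma}\,[f]_{z,\sqrt s}^2.
\]
\end{theorem}
\begin{proof}
Let $E=\{0\}\cup\{\pm\nabla f(z,y):y\sim z\}$, and put
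\[
\Psi(a)=\int_0^a1_{\{\dist(\theta,E)>\sigma\}}\,d\theta,\qquad\omega=\Psi\circ\nabla f.
\]
The function $\Psi$ is odd and $1$-Lipschitz, and $|\Psi(a)-a|\le2|E|\sigma$. This gives the first two bounds.

Fix $x$ and take $g$ from \eqref{eq:near}. As $g$ is flat at $x$,
\[
b_\omega(x)\lesssim\max_{B_1(x)}|\Psi\circ\nabla f-\Psi\circ\nabla g|\lesssim Hf(x).
\]
Every non-zero increment of $g$ at a neighbor of $x$ also occurs at $x$. Hence on each edge starting in $B_1(x)$, the interval between the increments of $f$ and $g$ lies within distance $d_E(x)+CHf(x)$ of $E$. If this number is at most $\sigma$, then $\Psi$ is constant on these intervals, and $b_\omega(x)=0$. Therefore,
\[
b_\omega\lesssim Hf\cdot(d_E+Hf)/\sigma.
\]
We have $d_E(z)=0$. So \eqref{eq:tele}, \eqref{eq:hess} and Cauchy-Schwarz give
\[
\avg_{B_r(z)}b_\omega\lesssim\frac r\sigma(1+r/\sqrt s)^{2\beta+2}[f]^2_{z,\sqrt s}\qquad(r\ge1),
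\]
which implies the claim.
\end{proof}

\section{Homogeneity of the heat kernel}

We study the volume through the function
\[
L_t(x)=-\log p_t(x,x)=\log m(B_{\sqrt t}(x))+O(1)\qquad(t\ge1).
\]
By \eqref{eq:lower}, \eqref{eq:kernel} and doubling,
\[
|t\partial_tL_t|\lesssim1,\qquad|\nabla L_t|\lesssim t^{-1/2},\qquad|L_t(x)-L_t(y)|\lesssim\log\big(2+d(x,y)/\sqrt t\big).
\]
In this section, we fix $t\ge1$ and write
\[
u_s=P_sL_t,\qquad N(s)=1+\log(s/t).
\]
Integrating the last two bounds on $L_t$ against the heat kernel and its derivatives gives
\begin{align}
\|\nabla u_s\|_\infty+\sqrt s\,\|\Delta u_s\|_\infty&\lesssim t^{-1/2}&&(s\le t),\label{eq:early}\\
s^{1/2}\|\nabla u_s\|_\infty+s\|\Delta u_s\|_\infty+s^{3/2}\|\nabla\Delta u_s\|_\infty+s^2\|\Delta^2u_s\|_\infty&\lesssim N(s)&&(s\ge t).\label{eq:late}
\end{align}
Our aim is to replace $N(s)$ by a summable power of $N(s)$ in the bounds for $\nabla u_s$ and $\Delta u_s$.

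\subsection{Invariance estimate}

The function $u_s$ is almost invariant along parallel fields. Together with rounding, this gives the following estimate.

\begin{theorem}[Invariance]\label{thm:inv}
Let $t\le s\le T$ and
\[
\Lambda=1+\sup_{\tau\le T}\sqrt\tau\,\|\nabla u_\tau\|_\infty+\int_0^T\|\Delta u_\tau\|_\infty\,d\tau.
\]
Then for all $z\in V$ and all $f$ with bounded gradient,
\[
|\Gamma(f,u_s)(z)|\lesssim[f]_{z,\sqrt T}\,\big(\Lambda\sqrt s\,|\nabla u_s|(z)\big)^{1/2}+t^{-1}P_s|\nabla f|(z).
\]
\end{theorem}
\begin{proof}
Let $\omega$ be a bounded edge field, and write $X=X_\omega$ and $b=b_\omega$. For $y\sim x$,
\[
p_t(y,y)-p_t(x,x)=2\big(p_t^x(y)-p_t^x(x)\big)+\|p^y_{t/2}-p^x_{t/2}\|_2^2.
\]
By \eqref{eq:kernel}, the two terms on the right are $\lesssim p_t(x,x)/\sqrt t$ and $\lesssim p_t(x,x)/t$. Expanding the logarithm gives
\[
XL_t(x)=-\frac{2Xp_t^x(x)}{p_t(x,x)}+O\big(|\omega|(x)/t\big).
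\]
Let $\varphi(\tau)=\ip{p_\tau^x}{Xp^x_{t-\tau}}$. Then $\varphi(0)=Xp_t^x(x)$, and
\[
|\varphi(t/2)|=\frac12\Big|\int\dv\omega\cdot(p^x_{t/2})^2\Big|\lesssim p_t(x,x)A_tb(x).
\]
For $\tau\le t/2$, Lemma~\ref{lem:comm} gives
\[
|\varphi'(\tau)|=|\ip{p_\tau^x}{[\Delta,X]p^x_{t-\tau}}|\lesssim p_t(x,x)(\tau t)^{-1/2}A_\tau b(x).
\]
Hence
\[
|XL_t|\lesssim A_tb+\int_0^t(\tau t)^{-1/2}A_\tau b\,d\tau+|\omega|/t,\qquad\text{and so}\qquad|P_sXL_t|\lesssim A_sb+P_s|\omega|/t.
\]
Next, Lemma~\ref{lem:comm} gives
\begin{align*}
|P_sXL_t(z)-Xu_s(z)|&=\Big|\int_0^s\ip{p_\tau^z}{[\Delta,X]u_{s-\tau}}\,d\tau\Big|\\
&\lesssim\int_0^sA_\tau b(z)\big(\tau^{-1/2}\|\nabla u_{s-\tau}\|_\infty+\|\Delta u_{s-\tau}\|_\infty\big)d\tau\lesssim\Lambda\sup_{\tau\le s}A_\tau b(z).
\end{align*}
We now take $\omega$ from Theorem~\ref{thm:round}. Then $|\Gamma(f,u_s)-Xu_s|\lesssim\sigma|\nabla u_s|$, and thus
\[
|\Gamma(f,u_s)(z)|\lesssim\sigma|\nabla u_s|(z)+\frac{\Lambda\sqrt s}\sigma[f]^2_{z,\sqrt T}+t^{-1}P_s|\nabla f|(z).
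\]
Optimizing over $\sigma$ proves the theorem.
\end{proof}

\subsection{Homogeneity}

We apply Theorem~\ref{thm:inv} twice. With $f=u_{s'}$, it shows that the gradients of $u$ at different scales are almost orthogonal, so that most of them must be small. With $f=p_T^x$, it turns this smallness into a bound on $\Delta u_T$.

\begin{theorem}[Homogeneity]\label{thm:hom}
For $1\le t\le s\le T\le t^{1.6}$ and $d(x,y)\le\sqrt T$,
\[
|P_sL_t(y)-P_TL_t(x)|\lesssim\big(1+\log(s/t)\big)^{-0.4}.
\]
\end{theorem}
\begin{proof}
Let $\mathrm P(a,\theta)$ be the statement that
\[
\sqrt s\,\|\nabla u_s\|_\infty+s\|\Delta u_s\|_\infty\lesssim N(s)^a\qquad\text{whenever }1\le t\le s\le t^\theta.
\]
By \eqref{eq:late}, $\mathrm P(1,1.9)$ holds. We claim that $\mathrm P(a,\theta)$ implies $\mathrm P(a-0.4,\theta-0.05)$ if $|a|\le1$ and $1.6\le\theta\le1.9$. Six applications then give $\mathrm P(-1.4,1.6)$. The theorem follows by integrating $\partial_\tau u_\tau(y)=\Delta u_\tau(y)$ from $s$ to $T$, and then summing $\nabla u_T$ along a path from $y$ to $x$.

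To prove the claim, let $t\le T\le t^\theta$ and $N=N(T)$. By \eqref{eq:late}, we may assume that $N$ is large. Since $N\le1+\log t$, we have
\[
\sqrt T/t\le t^{-0.05}\lesssim e^{-N/20}.
\]
By \eqref{eq:early} and $\mathrm P(a,\theta)$, we have $\Lambda\lesssim N^{a+1}\log N\le N^3$. Let
\[
S=\{te^i:i\in\Z,\ N/2\le i\le3N/4\},\qquad v_s=\sqrt s\,|\nabla u_s|.
\]
Then $|S|\asymp N$. For $s\in S$, we have $v_s\lesssim N^a$ and $s\lesssim Te^{-N/4}$.

\emph{Step 1: Most gradients are small.} Let $s\in S$. By Lemma~\ref{lem:hess}(ii) and \eqref{eq:late}, the average of $(Hu_s)^2$ over any ball of radius at least $\sqrt s$ is $\lesssim N^2/s^2$. So by Lemma~\ref{lem:hess}(i), the set
\[
Z=\{z:[u_s]_{z,\sqrt T}>N^5/s\text{ for some }s\in S\}
\]
has density $\lesssim N^{-7}$ in every ball of radius $\sqrt T$.

Let $z\notin Z$, and let $s,s'\in S$ with $s'\ge N^{40}s$. Theorem~\ref{thm:inv} with $f=u_{s'}$ gives
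\[
\sqrt{ss'}\,|\Gamma(u_{s'},u_s)(z)|\lesssim N^8\sqrt{s/s'}+N\sqrt s/t\lesssim N^{-12}.
\]
If both $v_s(z)$ and $v_{s'}(z)$ exceed $N^{-5}$, then the cosine of the angle between the two gradients at $z$ is $O(N^{-2})$. The gradients lie in a space of dimension at most $D$, so at most $D$ of them can be pairwise in this position. Hence $v_s(z)>N^{-5}$ for only $O(\log N)$ values of $s\in S$. This gives
\[
\frac1{|S|}\sum_{s\in S}v_s^{1/2}\lesssim N^{a/2-1}\log N+N^{a/2}1_Z.
\]

\emph{Step 2: The Laplacian.} For $s\in S$, we have $\Delta u_{T+s}(x)=-\int\Gamma(p_T^x,u_s)$. By \eqref{eq:late}, $T|\Delta u_{T+s}-\Delta u_T|\lesssim Ne^{-N/4}$. We apply Theorem~\ref{thm:inv} with $f=p_T^x$ and average over $s\in S$. Using $\int|\nabla p_T^x|\lesssim T^{-1/2}$ and Lemma~\ref{lem:hess}(iii) for the sets $V$ and $Z$, we obtain
\[
T|\Delta u_T(x)|\lesssim\Lambda^{1/2}\big(N^{a/2-1}\log N+N^{a/2-7/2}\big)+\frac{\sqrt T}t+Ne^{-N/4}\lesssim N^{a-1/2}(\log N)^{3/2}\lesssim N^{a-0.4}.
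\]

\emph{Step 3: The gradient.} Suppose $T\le t^{\theta-0.05}$. Then $T'=TN^{10}\le t^\theta$, since $N$ is large and $N\le1+\log t$. By \eqref{eq:reverse}, $\|\nabla\Delta u_s\|_\infty\lesssim s^{-1/2}\|\Delta u_{s/2}\|_\infty$. Hence, by \eqref{eq:late} and Step 2,
\[
\sqrt T\,\|\nabla u_T\|_\infty\le\sqrt T\,\|\nabla u_{T'}\|_\infty+\sqrt T\int_T^{T'}\|\nabla\Delta u_s\|_\infty\,ds\lesssim N^{-4}+N^{a-0.4}.
\]
This proves the claim.
\end{proof}

\section{The decay rate of the heat kernel}

In $\R^j$, one has $t\partial_tL_t=j/2$, which is the equality case of the Li-Yau inequality on the diagonal. We prove the same identity, up to a small error, wherever the graph carries exactly $j$ almost linear functions.

\subsection{Frames}

The following notion is modeled on the splitting maps of Cheeger and Colding \cite{CC}. A \emph{$j$-frame at $z$ of scale $\tau$} consists of functions $f_1,\dots,f_j$ with
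\[
\Gamma(f_a,f_b)(z)=\delta_{ab},\qquad[f_a]_z\le\tau^{-1/2}.
\]
Let $\tau_j(z)$ be the supremum of the scales of all $j$-frames at $z$. We set $\tau_0=\infty$, and $\tau_j(z)=0$ if there is no such frame.

\begin{lemma}[Frames]\label{lem:frame}
\begin{enumerate}[(i)]
\item We have $\tau_{k+1}\lesssim1$.
\item Let $f_1,\dots,f_j$ be a frame at $z$ of scale $\tau$, and let $r\ge1$ and $0<\delta\le1$. Then
\[
\avg_{B_r(z)}(|\nabla f_a|-1)^2\lesssim r^2/\tau,\qquad\avg_{B_r(z)}(f_a-f_a(z))^2\lesssim r^2(1+r^2/\tau).
\]
The set where $\max_{a,b}|\Gamma(f_a,f_b)-\delta_{ab}|>\delta$ has density $\lesssim r^2/(\tau\delta^2)$ in $B_r(z)$.
\item If $\tau_j(z)\ge\tau$ and $r\ge1$, then $\{y:\tau_j(y)<s\}$ has density $\lesssim(r^2+s)/\tau$ in $B_r(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Theorem~\ref{thm:flat}, the span of a $(k+1)$-frame contains a function $f$ with $|\nabla f|(z)=1$ and $\Gamma(f,g)(z)=0$ for all $g\in\mathcal N(z)$. By \eqref{eq:near}, $1\lesssim Hf(z)\lesssim[f]_z$.

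(ii) The averages are bounded by \eqref{eq:tele} and \eqref{eq:hess}. The first bound also holds for $(f_a\pm f_b)/\sqrt2$ with $a\neq b$. The last claim then follows by polarization and Chebyshev's inequality.

(iii) Take a frame at $z$ of scale $\tau/2$. By (ii) and Lemma~\ref{lem:hess}(i), outside a set of the stated density, its Gram matrix at $y$ is close to the identity and $[f_a]_y\le cs^{-1/2}$. Orthonormalizing at such a point $y$ gives a frame of scale $s$.
\end{proof}

\subsection{Li-Yau type equality}

\begin{theorem}[Decay rate]\label{thm:slope}
Let $1\le\tau'\le t\le\tau$. Suppose that $\tau_j(z)\ge\tau$, and that $\tau_{j+1}\le\tau'$ on $B_{\sqrt\tau}(z)$. Then
\[
\Big|t\partial_tL_t(z)-\frac j2\Big|\lesssim\eps^{1/8},\qquad\text{where }\eps=\frac{\tau'}t+\frac t\tau.
\]
\end{theorem}
\begin{proof}
We may assume that $\eps$ is small, and it suffices to prove the estimate at time $2t$. Let $p=p_t^z$ and $W=\|p\|_2^2=p_{2t}(z,z)$. Since $\partial_tW=-2\int\Gamma p$, we have to show that
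\begin{equation}\label{eq:goal}
\int\Gamma p=\big(j+O(\eps^{1/8})\big)\frac W{4t}.
\end{equation}
We recall that $W\asymp m(B_{\sqrt t}(z))^{-1}$ and $\|\nabla p\|_\infty\lesssim W/\sqrt t$. Let $f_1,\dots,f_j$ be a frame at $z$ of scale $\tau/2$ with $f_a(z)=0$.

\emph{Step 1: Each direction of the frame contributes $W/(4t)$.} Let $f=f_a$ and $X=\Gamma(f,\cdot)$. The function $\varphi_s=2sXp_s^z+fp_s^z$ satisfies $\varphi_0=0$ and
\[
(\partial_s-\Delta)\varphi_s=-2s[\Delta,X]p_s^z-p_s^z\Delta f.
\]
We pair this with $P_{t-s}\psi$, where $\|\psi\|_\infty\le1$, and integrate in $s$. Lemma~\ref{lem:comm} together with \eqref{eq:reverse}, \eqref{eq:kernel} and \eqref{eq:hess} gives
\[
\|\varphi_t\|_1\lesssim\int_0^t\Big(\sqrt{\frac s{t-s}}+1\Big)A_s(Hf)(z)\,ds\lesssim\frac t{\sqrt\tau}\le\sqrt{\eps t}.
\]
By Lemma~\ref{lem:frame}(ii) and \eqref{eq:kernel},
\begin{equation}\label{eq:tail}
\|\varphi_t\|_2^2\lesssim tW,\qquad\int(|\nabla f|-1)^2\,\Gamma p\lesssim\eps W/t.
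\end{equation}
Using $|Xp|\le|\nabla p|+\big||\nabla f|-1\big||\nabla p|$, we obtain $|\ip{Xp}{\varphi_t}|\lesssim\sqrt\eps\,W$.

Next, $X(p^2)=2pXp+O(|\nabla f|\Gamma p)$ and $X^*f=-\Gamma f-f\Delta f$. By Lemma~\ref{lem:frame}(ii) and $1/t\le\eps$,
\[
2\ip{Xp}{fp}=-\ip{\Gamma f+f\Delta f}{p^2}+O\Big(\int|f||\nabla f|\Gamma p\Big)=-W+O(\sqrt\eps\,W).
\]
Since $2t\|Xp\|_2^2=\ip{Xp}{\varphi_t}-\ip{Xp}{fp}$, we conclude that
\begin{equation}\label{eq:one}
\int\Gamma(f_a,p)^2=\big(1+O(\sqrt\eps)\big)\frac W{4t}.
\end{equation}

\emph{Step 2: No other direction contributes.} Let $\lambda=\eps^{-1/8}$ and $B=B_r(z)$ with $r=\lambda^{1/\beta}\sqrt t\le\sqrt\tau$. Then $m(B)\lesssim\lambda/W$. We call $y\in B$ good if for all $a,b$,
\[
|\Gamma(f_a,f_b)(y)-\delta_{ab}|\le1/\lambda,\qquad[f_a]_y\le\lambda/\sqrt\tau,\qquad[p]_y\le\lambda W/t.
\]
By Lemma~\ref{lem:frame}(ii) and Lemma~\ref{lem:hess}(i), the first two conditions fail on a set of density $\lesssim\lambda^{-2}$ in $B$. We have $\int\Gamma_2p=\|\Delta p\|_2^2\lesssim W/t^2$, and hence $\int(Hp)^2\lesssim W/t^2$. By the weak type inequality, the third condition fails on a set of measure $\lesssim1/(\lambda^2W)$. So the points of $B$ which are not good have measure $\lesssim1/(\lambda W)$.

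Let $F=\Gamma p-\sum_a\Gamma(f_a,p)^2$. We have $|F|\lesssim\big(1+\sum_a(|\nabla f_a|-1)^2\big)\Gamma p$. By \eqref{eq:kernel} and \eqref{eq:tail}, the integral of $|F|$ over the complement of the good set in $V$ is
\[
\lesssim\big(\lambda^{-1}+e^{-c\lambda^{1/\beta}}+\eps\big)W/t\lesssim W/(\lambda t).
\]

Now let $y$ be good. Choose $g=p-\sum_ac_af_a$ with $\Gamma(g,f_a)(y)=0$ for all $a$. Then $|c_a|\lesssim W/\sqrt t$, so $[g]_y\lesssim\lambda W/t$. If $\Gamma g(y)>0$, then orthonormalizing $f_1,\dots,f_j,g$ at $y$ shows that
\[
\tau'\ge\tau_{j+1}(y)\gtrsim\min\Big(\frac\tau{\lambda^2},\ \frac{t^2\,\Gamma g(y)}{\lambda^2W^2}\Big).
\]
As $\tau/\tau'\ge\eps^{-2}=\lambda^{16}$ and $\lambda$ is large, the minimum is attained by the second term. Thus
\[
\Gamma g(y)\lesssim\lambda^2\tau'W^2/t^2\le\lambda^{-6}W^2/t.
\]
Since $|F(y)|\lesssim\Gamma g(y)+\Gamma p(y)/\lambda$, the integral of $|F|$ over the good set is also $\lesssim W/(\lambda t)$. Together with \eqref{eq:one}, this proves \eqref{eq:goal}.
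\end{proof}

\section{Applications}

We now combine homogeneity with the decay rate to determine the volume of balls.

\subsection{Volume growth}

\begin{theorem}[Volume growth]\label{thm:main}
Let $G$ satisfy the standing assumptions, and let $k=\lfloor\min(n,D/2)\rfloor$. There is $C=C(D,Q,\kappa)$ such that for every $x\in V$, there are $r_1,\dots,r_k\in[1,\infty]$ with
\[
C^{-1}\prod_{i=1}^k\min(r,r_i)\le m(B_r(x))\le C\prod_{i=1}^k\min(r,r_i)\qquad\text{for all }r\ge1.
\]
\end{theorem}
\begin{proof}
We fix $x$ and put $\ell(t)=P_{t^{1.6}}L_t(x)$. By Theorem~\ref{thm:hom},
\begin{equation}\label{eq:ell}
|P_sL_t(z)-\ell(t)|\lesssim(1+\log(s/t))^{-0.4}\qquad\text{for }t\le s\le t^{1.6}\text{ and }d(x,z)\le t^{0.8}.
\end{equation}
Since $|P_tL_t-L_t|\lesssim1$, we have $\ell(t)=\log m(B_{\sqrt t}(x))+O(1)$. Let $\Phi(\xi)=2\ell(e^\xi)$. It suffices to find a non-increasing function $J:[0,\infty)\to\{0,\dots,k\}$ with
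\begin{equation}\label{eq:J}
\Phi(\xi)=\int_0^\xi J+O(1).
\end{equation}
The theorem then holds with $2\log r_i$ equal to the length of the interval $\{J\ge i\}$.

\emph{Step 1: One window of scales.} We claim that for all $U\ge C$, there are break points
\[
U=\xi_0\ge\xi_1\ge\dots\ge\xi_{k+1}=3U/4
\]
such that for $0\le j\le k$ and $\xi_{j+1}\le\zeta\le\xi\le\xi_j$,
\begin{equation}\label{eq:window}
|\Phi(\xi)-\Phi(\zeta)-j(\xi-\zeta)|\lesssim(1+\xi_j-\xi)^{-0.4}+(1+\zeta-\xi_{j+1})^{-0.4}.
\end{equation}
Let $T=T_0=e^U$ and $z_0=x$. Inductively, let $z_{j+1}$ maximize $\tau_{j+1}$ on $B_{2\sqrt T}(z_j)$, and put
\[
T_{j+1}=\max\big(T^{3/4},\ \min(T_j,\tau_{j+1}(z_{j+1}))\big),\qquad\xi_j=\log T_j.
\]
By Lemma~\ref{lem:frame}(i), $T_{k+1}=T^{3/4}$. Moreover, $d(x,z_j)\le2k\sqrt T\le T^{0.6}$ for $j\le k$.

Fix $j$ with $T_{j+1}<T_j$. Then $\tau_j(z_j)\ge T_j$, and $\tau_{j+1}\le T_{j+1}$ on $B_{2\sqrt T}(z_j)$. Let $T_{j+1}\le t'\le t\le T_j$ and $s=\sqrt{tT_j}$. By Lemma~\ref{lem:frame}(iii), the set
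\[
\{y:d(y,z_j)\le\sqrt{T_j}\text{ and }\tau_j(y)\ge s\}
\]
has probability $1-O(s/T_j)$ under $p_s^{z_j}m$. At its points, Theorem~\ref{thm:slope} applies with $\tau=s$ and $\tau'=T_{j+1}$, at all times in $[t',t]$. At the other points, we use that $t\partial_tL_t$ is bounded. Integrating in time gives
\[
\Big|P_sL_t(z_j)-P_sL_{t'}(z_j)-\frac j2\log\frac t{t'}\Big|\lesssim\Big(\frac{T_{j+1}}{t'}\Big)^{1/8}+\Big(\frac ts\Big)^{1/8}+\frac s{T_j}\log\frac t{t'}.
\]
Since $t'\ge T^{3/4}$, we can apply \eqref{eq:ell} at $z_j$ to both $t$ and $t'$. Write $\xi=\log t$, $\xi'=\log t'$ and $\gamma=1+\xi_j-\xi$. If $\xi-\xi'\le\gamma$, we obtain
\[
|\Phi(\xi)-\Phi(\xi')-j(\xi-\xi')|\lesssim\gamma^{-0.4}+e^{-(\xi'-\xi_{j+1})/8}.
\]
We now go down from $\xi$ to $\zeta$ in steps of lengths $\gamma,2\gamma,4\gamma,\dots$, where the last step may be shorter. Each step satisfies the length restriction, and both error terms sum geometrically. This proves \eqref{eq:window}. We call $j$ the slope of the window on $(\xi_{j+1},\xi_j)$. The slope is non-increasing in $\xi$.

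\emph{Step 2: Joining the windows.} Let $U_i=1.2^iU_0$, where $U_0$ is a large constant. The windows for $U_i$ and $U_{i+1}$ overlap in $[0.9U_i,U_i]$. In this interval, we choose a point $a_i$ at distance at least $cU_i$ from all break points of both windows. Applying \eqref{eq:window} on $[a_i,a_i+cU_i]$ for both windows shows that they have the same slope at $a_i$.

The sequence $(a_i)$ is increasing, and $[a_i,a_{i+1}]$ lies in the window for $U_{i+1}$. On this interval, let $J$ be the slope of that window. On $[0,a_0]$, let $J=J(a_0)$. Then $J$ is non-increasing. By \eqref{eq:window},
\[
\Phi(\xi)-\Phi(a_i)-\int_{a_i}^\xi J=O(1)\qquad\text{for }\xi\in[a_i,a_{i+1}].
\]
If $J$ is constant on $[a_i,a_{i+1}]$, then the error at $\xi=a_{i+1}$ is even $O(U_i^{-0.4})$. This is the case for all but at most $k$ indices $i$. Finally, $\sum_iU_i^{-0.4}\lesssim1$, and $\Phi=O(1)$ on $[0,a_0]$. This proves \eqref{eq:J}.
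\end{proof}

\begin{remark}
For $n=\infty$ and the non-normalized Laplacian, every choice of $r_1,\dots,r_k$ occurs. Take the Cartesian product of cycles of lengths $\max(3,\lfloor r_i\rfloor)$, with a copy of $\Z$ whenever $r_i=\infty$. This graph has degree $2k\le D$. It satisfies $CD(0,\infty)$ because it is an abelian Cayley graph \cite{KKRT}.
\end{remark}

\subsection{Bishop-Gromov inequality}

The next corollary sharpens the doubling theorems of \cite{M,PR,GHH,DLZ} within our class of graphs. The case $r=1$, $n=\infty$ of its first estimate is the growth bound of \cite{DLZ}. The second estimate says that the growth cannot speed up at larger scales.

\begin{corollary}[Bishop-Gromov inequality]\label{cor:BG}
For all $x\in V$, $1\le r\le R$ and $\lambda\ge1$,
\[
\frac{m(B_R(x))}{m(B_r(x))}\lesssim\Big(\frac Rr\Big)^{\lfloor\min(n,D/2)\rfloor},\qquad\frac{m(B_{\lambda R}(x))}{m(B_R(x))}\lesssim\frac{m(B_{\lambda r}(x))}{m(B_r(x))}.
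\]
\end{corollary}
\begin{proof}
The logarithm of $\prod_i\min(r,r_i)$ is a concave function of $\log r$ with slope at most $k$. So both estimates follow from Theorem~\ref{thm:main}.
\end{proof}

The lattice $\Z^{\lfloor D/2\rfloor}$ shows that the exponent is optimal in terms of $D$. We do not claim that it is optimal in terms of $n$.

\subsection{Integer growth degree}

\begin{corollary}[Ahlfors regularity]\label{cor:integer}
Let $G$ be infinite. Then there are an integer $j$ with $1\le j\le\min(n,D/2)$ and a number $\nu\ge1$ such that for all $x\in V$ and $r\ge1$,
\[
r^j\lesssim m(B_r(x))\lesssim\nu r^j.
\]
Moreover, $m(B_r(x))\asymp\nu r^j$ and $p_{r^2}(x,x)\asymp\nu^{-1}r^{-j}$ for all $x\in V$ and $r\ge\nu$.
\end{corollary}
\begin{proof}
Let $j(x)$ be the number of infinite radii in Theorem~\ref{thm:main}, and let $\nu(x)$ be the product of the finite ones. Then $r^{j(x)}\lesssim m(B_r(x))\lesssim\nu(x)r^{j(x)}$ for $r\ge1$, and $m(B_r(x))\asymp\nu(x)r^{j(x)}$ for $r\gtrsim\nu(x)$. We use $B_r(x)\subset B_{r+d(x,y)}(y)$ and let $r\to\infty$. This gives $j(x)=j(y)$ and $\nu(x)\asymp\nu(y)$ for all $x,y$. Since $G$ is infinite, $j\ge1$. The heat kernel bound follows from \eqref{eq:lower}.
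\end{proof}

\begin{remark}
The proof shows that the number of infinite radii is independent of $x$, and so is the product of the finite radii up to a constant. We do not know whether each single radius can be chosen independently of $x$.
\end{remark}

\subsection{Fractional growth for general weights}

The doubling theorems of \cite{M,PR} for $n<\infty$ only need upper and lower bounds on the rates. The following example shows that Theorem~\ref{thm:main} fails in that generality. So standing assumption (ii) cannot be replaced by such bounds.

\begin{example}\label{ex}
Let $0<\alpha<1$ and $V=\{0,1,2,\dots\}$. Put $q(i,i+1)=b_i=1+\frac\alpha{i+1}$ and $q(i+1,i)=1$. All rates lie in $[1,2]$. For $i\ge1$, write $u=f(i+1)-f(i)$ and $v=f(i)-f(i-1)$. We expand $\Gamma_2$, drop the squares involving $f(i\pm2)$, and use $b_{i-1}\ge b_i$. This gives
\[
4\Gamma_2f(i)\ge2b_i(u-v)^2+b_i(b_i-b_{i+1})u^2\ge2(u-v)^2+\frac{\alpha u^2}{(i+1)(i+2)}.
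\]
As $\Delta f(i)=u-v+\frac{\alpha u}{i+1}$, we get $(\Delta f(i))^2\le12\,\Gamma_2f(i)$. At $i=0$, we have $4\Gamma_2f(0)\ge3b_0u^2$ and $\Delta f(0)=b_0u$. Hence the graph satisfies $CD(0,12)$. However, the reversible measure is $m(i)=b_0\cdots b_{i-1}$, which is of order $(i+1)^\alpha$. So $m(B_r(0))$ is of order $r^{1+\alpha}$.
\end{example}

\end{document}
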